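\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Fil}{\op{Fil}}
\newcommand{\Fr}{\op{Fr}}
\newcommand{\too}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
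\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Isomorphisms between moduli stacks in every genus]{Isomorphisms between moduli stacks of vector bundles in every genus and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every isomorphism between moduli stacks of vector bundles of rank at least two and fixed determinant is composed of a pullback by an isomorphism of curves, a twist by a line bundle and possibly a dualization. This holds for reduced connected projective curves of any genus, which may be singular and reducible, over any connected locally noetherian base. For integral curves we also describe all morphisms between such stacks that do not increase the rank. An example shows that the statement on isomorphisms can fail for a non-reduced curve.
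\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve over a scheme $S$. In this paper schemes are locally noetherian, and a \emph{curve} is a flat projective morphism whose geometric fibers are reduced, connected and of dimension one. Fix a line bundle $\xi$ on $X$ and an integer $r\ge 2$. We write $\SM(X,r,\xi)$ for the stack whose objects over an $S$-scheme $B$ are the rank $r$ vector bundles $E$ on $X_B=X\times_SB$ equipped with an isomorphism $\det E\cong\xi$. Pullbacks along projections are omitted from the notation, and we put $E^{1}=E$ and $E^{-1}=E^\vee$.

\begin{definition}\label{def:basic}
Let $X'$ be a second curve over $S$, with a line bundle $\xi'$. Consider
\begin{itemize}
\item an $S$-isomorphism $\sigma:X'\too X$,
\item a sign $s\in\{1,-1\}$, and
\item a line bundle $L$ on $X'$ with an isomorphism $\alpha:\sigma^*\xi^s\otimes L^r\cong\xi'$.
\end{itemize}
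The associated \emph{basic transformation} is the isomorphism of stacks
$$\ST_{\sigma,L,s}:\SM(X,r,\xi)\too\SM(X',r,\xi'),\qquad E\longmapsto\sigma^*E^s\otimes L .$$
\end{definition}

For smooth complex curves of genus at least $3$, Kouvidakis and Pantev showed that these operations give all automorphisms of the moduli \emph{space} of semistable bundles \cite{KP}; see also \cite{BGM}. Alfaya, Biswas, G\'omez and Mukhopadhyay proved that the moduli \emph{stack} of a smooth complex curve of genus at least $2$ determines the curve and the rank \cite{ABGM}. Alfaya, Biswas and G\'omez then proved that every isomorphism between the stacks is basic when the curves are smooth, complex and of genus at least $4$ \cite[Theorem 1.2]{ABG}. Later Torelli theorems treat products of moduli stacks \cite{BDP}, tame Deligne--Mumford curves \cite{GGL1}, and twisted bundles in genus at least $2$ and characteristic different from $2$ \cite{GGL2}.

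Our main result removes the hypotheses on the genus, the smoothness and the ground field from the theorem of \cite{ABG}.

\begin{theorem}[{See Theorem \ref{thm:main}}]\label{thm:intro}
Let $X$ and $X'$ be curves over a connected scheme $S$, and let $r,r'\ge2$. If $\Psi:\SM(X,r,\xi)\too\SM(X',r',\xi')$ is an isomorphism of stacks over $S$, then $r=r'$ and $\Psi$ is isomorphic to a basic transformation $\ST_{\sigma,L,s}$, with $s=1$ if $r=2$. Under this normalization $\sigma$ and $s$ are unique, and $(L,\alpha)$ is unique up to isomorphism.
\end{theorem}

Since $S$ may be non-reduced, the theorem also describes the infinitesimal automorphisms, even when the characteristic divides $r$. The hypotheses on the rank and on the fibers cannot be omitted. In rank one the stack is $S$ for every curve. On a disconnected curve one can dualize on a single component. A non-reduced counterexample is given in Section \ref{section:double}.

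The method also applies to morphisms which are not invertible. Call an integer $c\ge1$ \emph{admissible} for $S$ if $c=1$, or if $c$ is a power of a prime $p$ with $p=0$ in $\SO_S$. Then every $S$-scheme $B$ has an endomorphism $\Fr_B$ which fixes the points and raises functions to the power $c$. Let $\SD(E)$ be the determinant of the cohomology of $E$, a line bundle on $B$.

\begin{theorem}\label{thm:morphisms}
Let $X$ and $X'$ be curves over a connected scheme $S$, and assume that the geometric fibers of $X$ are integral. Let $2\le r'\le r$. Every morphism $\Psi:\SM(X,r,\xi)\too\SM(X',r',\xi')$ over $S$ is of exactly one of the following kinds.
\begin{enumerate}
\item We have $r'=r$ and, functorially in $E\in\SM(X,r,\xi)(B)$,
$$\Psi(E)\cong(\sigma\times\Fr_B)^*E^s\otimes L .$$
Here $c$ is admissible, $\sigma:X'\too X$ is a morphism lying over $\Fr_S$, $s$ is a sign and $L$ is a line bundle on $X'$.
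\item The bundle $\Psi(E)$ has a functorial filtration by subbundles with successive quotients $V_i\otimes\SD(E)^{a_i}$, for fixed vector bundles $V_i$ on $X'$ and fixed integers $a_1<a_2<\cdots$.
\end{enumerate}
\end{theorem}

The morphism $E\longmapsto E\oplus\SO_X$ shows that the bound $r'\le r$ is sharp.

The proof in \cite{ABG} passes to the moduli space of semistable bundles. That space carries too little information in low genus. It is empty or a point for $\PP^1$, and in rank two with trivial determinant it is $\PP^3$ for all smooth complex curves of genus two \cite{NR69}. We work with very unstable bundles instead. A morphism $\Psi$ is a family, parametrized by $X'$, of vector bundles $\SF$ on $\SM(X,r,\xi)$, and we have to show that each of them is the fiber functor at a point of $X$, up to duality.

We first compute the torus weights of $\SF$ at direct sums of line bundles. By the Rees construction, a corank one subbundle $j:W\too E$ gives a subspace $\theta(j)$ of $\SF(E)$. The main step is to prove that $\theta(j)$ has no pole when $j$ drops rank, so that it is a polynomial in $j$. This gives a natural map from the sections of a twist of $E$ to $\SF(E)$, which turns out to be evaluation at a point. The resulting characterization of the restrictions of the universal bundle (Theorem \ref{thm:recognition}) is related to \cite{NR75,LN}, where, in the coprime case, the curve is identified with a component of a moduli space of bundles on the moduli space. A triviality criterion for such bundles is given in \cite{BG}.

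Several tools are borrowed. We use the Rees construction as in \cite{HL,He}. The graded ring in Proposition \ref{prop:extension} is a variant of the one that defines S-completeness in \cite{AHH}, and the exclusion of poles by weights is in the spirit of \cite{Te}. The first step of Proposition \ref{prop:weights} is a weak form of the Atiyah--Bott generation theorem \cite{AtB}, proved with Hecke modifications (compare \cite{BGL}). Detecting points of a curve by a rank one condition on a multiplication map, as in Lemma \ref{lemma:split}, is a classical idea; see \cite{EKS}.

Section \ref{section:bundles} collects the preliminaries, and Section \ref{section:weights} computes the weights. The absence of poles is proved in Section \ref{section:extension} and the point of the curve is found in Section \ref{section:section}. The two theorems above are deduced in Section \ref{section:main}.

\section{Vector bundles on the moduli stack}\label{section:bundles}

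Write $\SM=\SM(X,r,\xi)$ and let $\pi:\SM\too S$ be the structure map. It is smooth, because coherent sheaves on a curve have no $H^2$. A vector bundle $\SF$ on $\SM$ assigns to each $E\in\SM(B)$ a vector bundle $\SF(E)$ on $B$, compatibly with isomorphisms and base change. A homomorphism of vector bundles is called an \emph{embedding} if it is an isomorphism onto a subbundle.

Let $N$ be a line bundle on $X$. A bundle $E$ on a geometric fiber is \emph{$N$-regular} if
$$H^1(N^{-1}\otimes E\otimes I_Z)=0$$
for every closed subscheme $Z$ of length $0$, $1$ or $2$. In that case the sections of $N^{-1}\otimes E$ take arbitrary values on any such $Z$. Regularity is preserved by extensions. By semicontinuity and the properness of Hilbert schemes, it defines an open substack $\SM_N\subset\SM$. For $E\in\SM_N(B)$, the direct image $H_N(E)$ of $N^{-1}\otimes E$ is a vector bundle on $B$ which commutes with base change.

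If $S$ is affine, then $\SM_N$ is quasi-compact, since its points are parametrized by finitely many Quot schemes. If moreover $P$ is ample on $X$, then by Serre vanishing any quasi-compact open substack of $\SM$ lies in $\SM_{N\otimes P^{-m}}$ for all $m\gg0$.

\begin{lemma}\label{lemma:codim}
Let $E$ be an $N$-regular bundle of rank $r$ on a geometric fiber, and let $W=N^{\oplus(r-1)}$. For $j\in\Hom(W,E)$, let $Z(j)$ be the zero scheme of $\wedge^{r-1}j$.
\begin{enumerate}
\item A general $j$ is an embedding.
\item Outside a subset of $\Hom(W,E)$ of codimension at least $2$, the scheme $Z(j)$ is either empty or one reduced point in the smooth locus of the curve.
\item Every embedding $N\too E$ is the first component of an embedding $W\too E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among $r\times(r-1)$ matrices, those of rank $r-2$ form a smooth subvariety of codimension $2$, and those of smaller rank have codimension $6$. So the condition that $Z(j)$ contains a given point has codimension $2$. This proves (1), and it deals with the finitely many singular points in (2). The condition that $Z(j)$ contains a given divisor $x+x'$ of the smooth locus has codimension at least $4$, also when $x=x'$. These divisors depend on two parameters, which gives (2). For (3), apply the count in (1) to the globally generated bundle $N^{-1}\otimes(E/N)$.
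\end{proof}

For a bundle $W$ of rank $r-1$ on $X_B$, put
$$\wh W=W\oplus\big(\xi\otimes(\det W)^{-1}\big)\in\SM(B).$$
An automorphism $g$ of $W$ induces the automorphism $\wh g=g\oplus(\det g)^{-1}$ of $\wh W$. In particular $\GG_m$ acts on the two summands with weights $1$ and $1-r$. Let
$$\SF(\wh W)=\bigoplus_{i\in\ZZ}\SF_i(W)$$
be the resulting weight decomposition.

Let $E\in\SM(B)$ and let $j:W\too E$ be an embedding. The determinant identifies its cokernel with $\xi\otimes(\det W)^{-1}$. Take a variable $z$ of weight $-1$, give $E$ weight $0$, and form the Rees module
\begin{equation}\label{eq:rees}
\wt E=z^{-1}j(W)[z]+z^{r-1}E[z]\ \subset\ E[z^{\pm1}].
\end{equation}
It is a $\GG_m$-equivariant object of $\SM(\mathbb A^1_B)$, equal to $E$ over $z\neq0$ and to $\wh W$ over $z=0$. By Lemma \ref{lemma:codim}(1), any two bundles on a geometric fiber degenerate in this way to a common one. Hence the geometric fibers of $\pi$ are connected, and therefore irreducible.

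The graded locally free $\SO_B[z]$-module $\SF(\wt E)$ is contained in its localization $\SF(E)[z^{\pm1}]$. Write its part of weight $i$ as $z^{-i}\Fil^i$. Reduction modulo $z$ shows that $\Fil^\bullet$ is a finite decreasing filtration of $\SF(E)$ by subbundles, with
\begin{equation}\label{eq:fil}
\Fil^i/\Fil^{i+1}=\SF_i(W).
\end{equation}
The filtration and \eqref{eq:fil} are compatible with base change and with isomorphisms of the triple $(W,E,j)$. They are also compatible with any homomorphism $\SF\too\SF'$ defined on an open substack which contains $E$ and $\wh W$.

If $\SF_i(W)=0$ for all $i>c$, we obtain an embedding
$$\theta(j):\SF_c(W)=\Fil^c\too\SF(E).$$
For an isomorphism $\phi:E\too E'$ in $\SM(B)$, an automorphism $g$ of $W$ and a unit $\tau$ on $B$, it satisfies
\begin{equation}\label{eq:natural}
\theta(\phi\circ j\circ g)=\SF(\phi)\circ\theta(j)\circ\SF(\wh g),\qquad\theta(\tau j)=\tau^c\,\theta(j).
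\end{equation}

\section{Restriction to split vector bundles}\label{section:weights}

Let $T\subset\op{SL}_r$ be the diagonal torus. Its character group is generated by $t_1,\dots,t_r$, with the relation $\sum t_i=0$. A \emph{split bundle} is an object $E$ of $\SM$ with a decomposition $E=L_1\oplus\dots\oplus L_r$ into line bundles. The torus $T$ acts on $E$ and hence on $\SF(E)$. The weights of this action are locally constant in families.

Suppose first that $S=\Spec k$ with $k$ algebraically closed, and let $X_1,\dots,X_h$ be the irreducible components of $X$. The degrees $d_{\nu i}=\deg(L_i|_{X_\nu})$ of a split bundle range over the affine lattice
$$D=\Big\{\mathbf d=(d_{\nu i})\in\ZZ^{h\times r}\ \Big|\ \sum_id_{\nu i}=\deg(\xi|_{X_\nu})\text{ for all }\nu\Big\}.$$
Line bundles of a given multidegree form a connected family, so the weights of $\SF(E)$ depend only on $\mathbf d$. Put $q_\nu=\sum_id_{\nu i}t_i$.

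\begin{proposition}\label{prop:weights}
Let $\SF$ have rank $n$. There are rational characters $\mu_1,\dots,\mu_n$ of $T$ and vectors $a_1,\dots,a_n\in\QQ^h$ such that, for all $\mathbf d\in D$, the weights of $\SF$ at a split bundle of degree $\mathbf d$ are
$$\mu_l+\sum_\nu a_{l\nu}\,q_\nu,\qquad 1\le l\le n .$$
The multiset of pairs $(\mu_l,a_l)$ is unique. It is invariant under the symmetric group $\mathfrak S_r$, acting on the first entry.
\end{proposition}

\begin{proof}
Let $H=\QQ[t_1,\dots,t_r]/(\sum t_i)$, and let $H[D]$ be the ring of polynomial functions $D\too H$, graded by the degree in $t$. Let $\SA\subset H[D]$ be the $H$-subalgebra generated by the functions
$$q_{\nu,m}=\sum_id_{\nu i}t_i^m .$$
The $t_i$ are the roots of one monic polynomial of degree $r$ over $H$, and $q_{\nu,0}$ is constant. So the $h(r-1)$ functions $q_{\nu,m}$ with $1\le m<r$ generate $\SA$. By the Vandermonde determinant, $\SA$ and $H[D]$ have the same fraction field. Comparing transcendence degrees, $\SA$ is a polynomial ring over $H$ in these generators. In particular it is normal.

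Let $e_m(\mathbf d)\in H$ be the $m$-th elementary symmetric function of the weights. We claim that $e_m\in\SA_m$. As $\SA_m$ is finite-dimensional, it suffices to show that $e_m$ agrees with an element of $\SA_m$ on any given finite set $D_0\subset D$.

Choose integers $b_{\nu i}$ with $b_{\nu i}\ge d_{\nu i}$ for all $\mathbf d\in D_0$. Choose a set $\Sigma$ of smooth points of $X$ with $\sum_ib_{\nu i}-\deg(\xi|_{X_\nu})$ points on $X_\nu$. Choose a sum of line bundles $G=\bigoplus G_i$ with degrees $b_{\nu i}$ and determinant $\xi(\Sigma)$. Let $Y=\prod_{x\in\Sigma}\PP(G_x)$ parametrize one-dimensional quotients of the fibers $G_x$. The kernels of the maps from $G$ to the sum of these quotients form a $T$-equivariant object of $\SM(Y)$. Applying $\SF$ gives a $T$-equivariant bundle on $Y$.

By the projective bundle formula, the rational equivariant Chow ring \cite{EG} of $Y$ is generated over $H$ by the hyperplane classes $\eta_x$. So the $m$-th Chern class of our bundle is a polynomial $Q$ in the $\eta_x$ over $H$, homogeneous of total degree $m$. The fixed points of $Y$ correspond to maps $\iota:\Sigma\too\{1,\dots,r\}$. At such a point $\eta_x$ restricts to $t_{\iota(x)}$, and the kernel is $\bigoplus_iG_i(-\iota^{-1}(i))$. If $\mathbf d(\iota)$ is its degree, then
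$$Q\big((t_{\iota(x)})_{x\in\Sigma}\big)=e_m(\mathbf d(\iota)).$$
The right side is unchanged by permutations of each set $\Sigma\cap X_\nu$. So the identity persists when $Q$ is averaged over these permutations. The average is a polynomial over $H$ in the power sums $\sum_{x\in\Sigma\cap X_\nu}\eta_x^l$, whose values at $\iota$ are $\sum_ib_{\nu i}t_i^l-q_{\nu,l}(\mathbf d(\iota))$. Every element of $D_0$ is some $\mathbf d(\iota)$, and the claim follows.

Now consider $\Pi=\sum_m(-1)^me_m\zeta^{n-m}\in\SA[\zeta]$. Its specialization at any $\mathbf d\in D$ is a product of linear forms. Hilbert's irreducibility theorem \cite[Chapter 9]{La} states that finitely many irreducible polynomials over a rational function field $\QQ(d_1,\dots,d_e)$ remain irreducible over $\QQ$ for suitable integer values of the $d_i$. Apply it to the irreducible factors of $\Pi$ in $H[D][\zeta]$, which we take monic in $\zeta$. We find that
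$$\Pi=\prod_{l=1}^n(\zeta-w_l),\qquad w_l\in H[D]_1 .$$
Each $w_l$ is integral over $\SA$ and lies in its fraction field. Hence it belongs to $\SA_1=H_1\oplus\bigoplus_\nu\QQ q_\nu$, as required.

Uniqueness follows from unique factorization. Reordering the summands of a split bundle permutes the $t_i$ and the columns of $\mathbf d$ simultaneously. This preserves $\Pi$ and each $q_\nu$, which gives the invariance.
\end{proof}

We return to an arbitrary base $S$.

\begin{definition}
Let $c\ne0$ be an integer. A vector bundle $\SF$ on $\SM$ has \emph{type $c$} if it has rank $r$ and its weights are $ct_1,\dots,ct_r$ at every split bundle on every geometric fiber. A bundle of any rank has \emph{type $0$} if all the $\mu_l$ vanish on every geometric fiber.
\end{definition}

Dualization changes the sign of the type. For $r=2$ the types $c$ and $-c$ coincide.

\begin{corollary}\label{cor:type}
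Let $S$ be the spectrum of an algebraically closed field. A bundle $\SF$ of rank at most $r$ with trivial determinant has type $c$ for some $c\in\ZZ$.
\end{corollary}

\begin{proof}
Suppose that some $\mu_l$ is nonzero. The size of its $\mathfrak S_r$-orbit is a multinomial coefficient. It is at least $r$, with equality only if $\mu_l=ct_i$ for some $i$ and some $c\in\QQ$. So $\SF$ has rank $r$, and the pairs are $(ct_1,a),\dots,(ct_r,a)$. The weights add up to zero, so $a=0$. Finally $c\in\ZZ$, because $t_1$ is a primitive character.
\end{proof}

\begin{lemma}\label{lemma:constant}
Suppose that $S$ is connected and that the geometric fibers of $X$ are integral. Then the multiset of pairs $(\mu_l,a_l)$ is the same on all geometric fibers, and the $a_l$ are integers.
\end{lemma}

\begin{proof}
We may assume that $X$ has an ample line bundle $\SO(1)$. The split bundles $\SO(m_1)\oplus\dots\oplus\SO(m_{r-1})\oplus\xi(m_r)$ with $\sum m_i=0$ are defined over $S$. So their degrees and weights do not depend on the fiber. Their degrees are Zariski dense in $D$, and thus $\Pi$ does not depend on the fiber.

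For integrality, decompose $\SF$ under the center of $\op{SL}_r$, which acts on all objects of $\SM$. We may then assume that all weights, for all $\mathbf d$, lie in one coset of the root lattice. Changing $\mathbf d$ by $(1,-1,0,\dots,0)$ shows that $a_l(t_1-t_2)$ is in the root lattice. Hence $a_l\in\ZZ$.
\end{proof}

Any bundle $W'$ of rank $r-1$ on a geometric fiber has a complete flag of subbundles, so it degenerates to a sum of line bundles. The $\GG_m$-weights of $\SF(\wh{W'})$ are therefore obtained from the $T$-weights at a split bundle by setting $t_1=\dots=t_{r-1}=1$ and $t_r=1-r$. This gives:
\begin{itemize}
\item In type $c\neq0$, they are $c$, with multiplicity $r-1$, and $c(1-r)$.
\item In type $0$ on an integral curve, they are the numbers
\begin{equation}\label{eq:typezero}
a_l\big(r\deg W'-(r-1)\deg\xi\big).
\end{equation}
\end{itemize}

\section{Extension to degenerate homomorphisms}\label{section:extension}

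By a \emph{polynomial map} between two vector bundles on $B$ we mean a $B$-morphism between their total spaces. Identities between polynomial maps are understood to hold after every base change.

\begin{proposition}\label{prop:extension}
Let $N$ be a line bundle on $X$, let $W=N^{\oplus(r-1)}$ and let $c\ge0$. Assume that $\SF_i(W')=0$ for all $i>c$, whenever $W'$ is a bundle of rank $r-1$ on a geometric fiber with $\deg W'\in\{\deg W,\deg W+1\}$. Then for every $E\in\SM_N(B)$ the map $j\longmapsto\theta(j)$ extends uniquely to a polynomial map
$$\theta:H_N(E)^{\oplus(r-1)}\too\mathcal{H}om(\SF_c(W),\SF(E)).$$
The extension commutes with base change and satisfies \eqref{eq:natural}. In particular it is homogeneous of degree $c$.
\end{proposition}

\begin{proof}
Let $\VV$ be the total space of $H_N(E)^{\oplus(r-1)}$, with its universal homomorphism $j$. Let $\VV^0$ be the open set of embeddings. Let $\VV^1$ be the set where the fiber of $Z(j)$ has length at most one and lies in the smooth locus. It is open because $Z(j)\too\VV$ is proper. By Lemma \ref{lemma:codim} and the smoothness of $\VV\too B$, the local rings of $\VV$ have depth at least $1$ outside $\VV^0$ and depth at least $2$ outside $\VV^1$. So $\VV^0$ is schematically dense, which gives uniqueness and the compatibilities. Also, sections of vector bundles extend from $\VV^1$ to $\VV$.

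It remains to extend $\theta$ over a point of $\VV^1\setminus\VV^0$. By faithful flatness, we may do so over the henselization $(A,\mathfrak m)$ of its local ring.

\emph{A normal form.} The closed fiber of $Z(j)\subset X_A$ is a reduced smooth rational point $x_0$. The rank of $j$ at $x_0$ is $r-2$, since otherwise the maximal minors would vanish to order two. So on a neighborhood $U\subset X_A$ of $x_0$ there are frames $w_1,\dots,w_{r-1}$ of $W$ and $e_1,\dots,e_r$ of $E$ with
$$j(w_i)=e_i\quad(i\le r-2),\qquad j(w_{r-1})=fe_{r-1}+be_r,$$
where $f$ restricts to a uniformizer of the closed fiber at $x_0$, and $b(x_0)=0$. The scheme $\{f=0\}$ is \'etale over $A$ at $x_0$. As $A$ is henselian, after shrinking $U$ it is the image $\Gamma$ of a section. Adding a multiple of $e_r$ to $e_{r-1}$ changes $b$ by a multiple of $f$, so we may assume that $b\in\mathfrak m$.

By properness $Z(j)\subset U$, and hence $Z(j)=\Gamma\cap\{b=0\}$. Thus the preimage of $\VV^0$ is $\Spec A[b^{-1}]$. It is schematically dense, so $b$ is not a zero divisor.

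\emph{A degeneration.} Consider the graded ring
$$C=A[z,y]\ \subset\ A[z^{\pm1}],\qquad y=bz^{-r},$$
where $z$ has weight $-1$ and $y$ has weight $r$. We have $C_0=A$, and $C_iC_{-i}\subset bA$ for $i\ne0$. So $\mathfrak n=\mathfrak m\oplus\bigoplus_{i\ne0}C_i$ is the unique maximal homogeneous ideal. If a monomial $z^iy^m$ with $i\ge0$ has weight $rm-i\ge0$, then $m\ge0$. Therefore
\begin{equation}\label{eq:nopole}
C[y^{-1}]_i=C_i\qquad\text{for all }i\ge0 .
\end{equation}

Define a graded $C$-submodule $\wt E\subset E[z^{\pm1}]$ as follows. On $X_A\setminus\Gamma$ it is generated by $z^{-1}j(W)$ and $z^{r-1}E$. On $U$ it has the basis $z^{-1}e_1,\dots,z^{-1}e_{r-1},z^{r-1}e_r$. The two definitions agree on $U\setminus\Gamma$, because $f$ is invertible there and
\begin{equation}\label{eq:glue}
z^{-1}j(w_{r-1})=f\cdot z^{-1}e_{r-1}+y\cdot z^{r-1}e_r .
\end{equation}
The module $\wt E$ is locally free on $X_C$, with determinant $\xi\otimes C\subset\xi[z^{\pm1}]$. So it is a $\GG_m$-equivariant object of $\SM(C)$. By \eqref{eq:glue}, the homomorphism $\tilde\jmath=z^{-1}j:W\too\wt E$ is an embedding over $C[y^{-1}]$.

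The fiber of $\wt E$ at $\mathfrak n$ has weights $1$ and $1-r$. It is thus of the form $\wh{W'}$, where $W'$ is the part of weight $1$. By \eqref{eq:glue}, $\tilde\jmath$ induces an injection $W\too W'$ with cokernel of length one, so $\deg W'=\deg W+1$. By the hypothesis and the graded Nakayama lemma, $\SF(\wt E)$ has a homogeneous $C$-basis whose weights are at most $c$.

\emph{Conclusion.} Let $\varphi$ be a section of $\SF_c(W)$ over $A$. The element
$$\theta(\tilde\jmath)\varphi\ \in\ \SF(\wt E)[y^{-1}]\ \subset\ \SF(E)[b^{-1}][z^{\pm1}]$$
equals $z^{-c}\theta(j)\varphi$ by \eqref{eq:natural}, so it has weight $c$. Its coefficients in the basis above are homogeneous elements of $C[y^{-1}]$ of nonnegative weight. By \eqref{eq:nopole} they lie in $C$. Hence $z^{-c}\theta(j)\varphi\in\SF(\wt E)\subset\SF(E)[z^{\pm1}]$. This says that $\theta(j)\varphi\in\SF(E)$, so $\theta(j)$ is defined over $A$.
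\end{proof}

The case $c=0$ describes the bundles of type $0$.

\begin{corollary}\label{cor:typezero}
Suppose that $S$ is connected and that the geometric fibers of $X$ are integral. A bundle $\SF$ of type $0$ has a filtration by subbundles with successive quotients of the form $\pi^*V\otimes\SD^{a}$, where the $V$ are vector bundles on $S$ and the integers $a$ are strictly increasing.
\end{corollary}

\begin{proof}
The weight of $\SD$ at a split bundle is $\sum_i\chi(L_i)t_i=q_1$. By Lemma \ref{lemma:constant}, after tensoring with a power of $\SD$ we may assume that the smallest $a_l$ is $0$. Let $n_0$ be its multiplicity. By induction on the rank, it suffices to show that $\pi_*\SF$ is locally free of rank $n_0$ and that $\pi^*\pi_*\SF\too\SF$ is an embedding. We may assume that $S$ is affine.

Let $N_1,N_2,\dots$ be increasingly negative powers of an ample line bundle, and put $W_i=N_i^{\oplus(r-1)}$. Choose them so that $\wh{W_i}$ is $N_{i+1}$-regular and
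$$r(\deg W_i+1)<(r-1)\deg\xi .$$
Since regularity is preserved by extensions, Lemma \ref{lemma:codim}(1) gives $\SM_{N_i}\subset\SM_{N_{i+1}}$. These open substacks cover $\SM$.

By \eqref{eq:typezero}, the bundle $V_i=\SF_0(W_i)$ has rank $n_0$, and Proposition \ref{prop:extension} applies with $c=0$. A polynomial of degree zero is constant, so $\theta(j)$ does not depend on $j$. It defines an embedding $\theta_i:\pi^*V_i\too\SF$ over $\SM_{N_i}$.

Let $V$ be a vector bundle on $S$ and let $\psi:\pi^*V\too\SF$ be a homomorphism over $\SM_{N_{i+1}}$. The compatibility of \eqref{eq:fil} with $\psi$ gives
\begin{equation}\label{eq:factor}
\psi|_{\SM_{N_i}}=\theta_i\circ\psi(\wh{W_i}).
\end{equation}
For $\psi=\theta_{i+1}$, the map $\psi(\wh{W_i}):V_{i+1}\too V_i$ is an embedding of bundles of equal rank, hence an isomorphism. So the $\theta_i$ glue to an embedding $\pi^*V_1\too\SF$ over $\SM$. Applying \eqref{eq:factor} to sections of $\SF$, over any affine open subset of $S$, gives $V_1=\pi_*\SF$.
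\end{proof}

\section{Recovering a section of the curve}\label{section:section}

Let $c$ be admissible for $S$. A \emph{$c$-section} of $X$ is a morphism $\sigma:S\too X$ whose composition with $X\too S$ is $\Fr_S$. Equivalently, it is a section of the base change $X^{(c)}$ of $X$ along $\Fr_S$. It induces $\sigma_B=(\sigma,\Fr_B):B\too X_B$ for every $S$-scheme $B$. For a bundle $G$ on $X_B$ with a section $v$, write $G_\sigma=\sigma_B^*G$ and $v(\sigma)=\sigma_B^*v$. The rule $E\longmapsto E_\sigma$ defines a bundle $\SE_\sigma$ of type $c$ on $\SM$. We show that, up to line bundles on $S$, there are no others. Only the case $c=1$, where $\sigma$ is an ordinary section, is needed for Theorem \ref{thm:intro}.

Until Theorem \ref{thm:recognition}, let $S=\Spec R$ be affine and nonempty. Let $N_0$ be a line bundle on $X$ such that $\SM_{N_0}\too S$ is surjective and $P=\xi\otimes N_0^{-r}$ is very ample, with vanishing $H^1$ on the fibers. Any sufficiently negative power of an ample line bundle will do. Put
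$$W_0=N_0^{\oplus(r-1)},\qquad M_0=N_0\otimes P,\qquad E_0=\wh{W_0}=W_0\oplus M_0,\qquad V_i=H^0(X,P^i).$$
For an embedding $j:W_0\too E$, let $\kappa_j:E\too M_0$ be the quotient map.

Let $\sigma$ be a $c$-section and let $E\in\SM_{N_0}(B)$. After a smooth surjective base change there are embeddings $j_1,\dots,j_r:W_0\too E$ such that
\begin{equation}\label{eq:frame}
(\kappa_{j_1},\dots,\kappa_{j_r}):E_\sigma\too(M_0)_\sigma^{\oplus r}\quad\text{is an isomorphism.}
\end{equation}
Indeed, such tuples form an open subset of a vector bundle over $B$. This subset meets every geometric fiber, by Lemma \ref{lemma:codim}(1) and the global generation of $N_0^{-1}\otimes E$.

\begin{lemma}\label{lemma:unique}
Let $\SU\subset\SM$ be an open substack which contains all extensions of $M_0$ by $W_0$ on geometric fibers. Let $\sigma,\sigma'$ be $c$-sections, let $L,L'$ be line bundles on $S$, and let $\psi:\SE_\sigma\otimes L\too\SE_{\sigma'}\otimes L'$ be a homomorphism over $\SU$.
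\begin{enumerate}
\item If $\psi$ is an isomorphism, then $\sigma=\sigma'$.
\item If $\sigma=\sigma'$, then $\psi$ comes from a unique homomorphism $L\too L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ and $L'$ are trivial. The map $\psi(E_0)$ commutes with $T$, so it is diagonal, with entries $\psi_1,\dots,\psi_r$. Each $u\in V_1=\Hom(N_0,M_0)$ gives an automorphism
\begin{equation}\label{eq:elementary}
\phi_u(v_1,\dots,v_r)=(v_1,\dots,v_{r-1},v_r+uv_1)
\end{equation}
of $E_0$. Compatibility with $\phi_u$ reads $\psi_r\circ u(\sigma)=u(\sigma')\circ\psi_1$. If $\psi$ is invertible, then $\sigma$ and $\sigma'$ define the same quotient of $\Fr_S^*V_1$. As $P$ is very ample, this proves (1).

Suppose that $\sigma=\sigma'$, so that $\psi_r\in R$. For the bundle $\SE_\sigma$ and an embedding $j:W_0\too E$, the quotient of lowest weight in \eqref{eq:fil} is $\kappa_j:E_\sigma\too(M_0)_\sigma$. Hence $\kappa_j\circ\psi(E)=\psi_r\kappa_j$. By \eqref{eq:frame}, $\psi$ is the scalar $\psi_r$ on $\SM_{N_0}\subset\SU$. This open substack is dense in every fiber of the smooth morphism $\pi$, so it is schematically dense. This proves (2).
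\end{proof}

Now let $\SF$ be a bundle of type $c\ge1$. We do not assume that $c$ is admissible.

\begin{lemma}\label{lemma:vartheta}
Let $N$ be a line bundle on $X$. After tensoring $\SF$ with a line bundle on $S$, there are homogeneous polynomial maps of degree $c$
$$\vartheta:H_N(E)\too\SF(E),\qquad E\in\SM_N(B),$$
compatible with base change and isomorphisms, such that $\vartheta(v)\neq0$ for every nowhere vanishing section $v$ on a geometric fiber.
\end{lemma}

\begin{proof}
Proposition \ref{prop:extension} applies to $W=N^{\oplus(r-1)}$. Let $\Lambda\subset\SF_c(W)$ be the line bundle on which $T$ acts with weight $ct_1$. After tensoring $\SF$ with $\Lambda^{-1}$, we may assume that $\Lambda=\SO_S$. For a diagonal matrix $g$, formula \eqref{eq:natural} gives
$$\theta(\tau_1v_1,\dots,\tau_{r-1}v_{r-1})|_\Lambda=\tau_1^c\,\theta(v_1,\dots,v_{r-1})|_\Lambda .$$
So this polynomial map depends only on $v_1$, and we call it $\vartheta(v_1)$. The last assertion follows from Lemma \ref{lemma:codim}(3), since $\theta(j)$ is an embedding whenever $j$ is one.
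\end{proof}

Take $N=N_0\otimes P^{-m}$, with $m\ge1$ so large that
\begin{itemize}
\item $E_0$ is $N$-regular, and consequently $\SM_{N_0}\subset\SM_N$;
\item $\Sym^iV_1\too V_i$ is surjective for $i=m$ and $i=m+1$;
\item the subscheme $X\subset\PP(V_1)$ is cut out by its equations of degree $m$.
\end{itemize}
Let $\vartheta$ be as in Lemma \ref{lemma:vartheta}. We have $H_N(E_0)=V_m^{\oplus(r-1)}\oplus V_{m+1}$, and $\SF(E_0)=\Lambda_1\oplus\dots\oplus\Lambda_r$ with $\Lambda_i$ of weight $ct_i$. Suppose that a monomial of multidegree $(n_1,\dots,n_r)$ occurs in the $\Lambda_i$-component of $\vartheta$. Then $\sum n_l=c$ by homogeneity, and $\sum n_lt_l=ct_i$ by $T$-equivariance. So $n_l=0$ for $l\neq i$. Thus on $E_0$ we can write
$$\vartheta(v_1,\dots,v_r)=\big(f_1(v_1),\dots,f_r(v_r)\big),$$
where each $f_i$ is homogeneous of degree $c$.

\begin{lemma}\label{lemma:split}
The integer $c$ is admissible. There are a $c$-section $\sigma$ and an isomorphism $\Lambda_r\cong(P^{m+1})_\sigma$ under which $f_r(v)=v(\sigma)$.
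\end{lemma}

\begin{proof}
We first show that no $f_i$ vanishes identically on a geometric fiber. Work on that fiber and choose $l\ne i$. In the $l$-th summand of $H_N(E_0)$, the sections which vanish on some component of the curve have codimension at least $2$, by regularity. The zero locus of $f_l$ has codimension at most $1$. So there is a section $v_l$ with finitely many zeros such that $f_l(v_l)=0$. Choose $v_i$ nonzero at these points, and let the other components of $v$ be zero. Then $v$ vanishes nowhere, so $\vartheta(v)\ne0$, that is, $f_i(v_i)\ne0$.

Write $f=f_1$ and $g=f_r$. With $\phi_u$ as in \eqref{eq:elementary}, let $\gamma(u):\Lambda_1\too\Lambda_r$ be the corresponding entry of $\SF(\phi_u)$. It is a polynomial in $u$. Conjugation by $T$ rescales $u$ by a nontrivial character and fixes the entry $\Lambda_r\too\Lambda_r$ of $\SF(\phi_u)$. So that entry is constant, equal to $1$. The last component of the identity $\vartheta\circ\phi_u=\SF(\phi_u)\circ\vartheta$ at $(a,0,\dots,0,v)$ is therefore
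$$g(v+ua)=g(v)+\gamma(u)f(a),\qquad u\in V_1,\ a\in V_m,\ v\in V_{m+1}.$$
Setting $v=0$, we get
\begin{equation}\label{eq:rankone}
g(ua)=\gamma(u)f(a),
\end{equation}
and then $g(v+ua)=g(v)+g(ua)$. After any affine base change, each element of $V_{m+1}$ is a sum of products $ua$. So $g$ is additive. It also follows that $\gamma$ does not vanish identically on any geometric fiber, since otherwise $g$ would.

Work locally on $S$, with all the modules free. Being additive and homogeneous, $g$ has the form $\sum g_ix_i^c$ in coordinates, and locally some $g_i$ is a unit. Additivity then forces $\binom ci=0$ in $R$ for $0<i<c$. For $c>1$, the greatest common divisor of these integers is $p$ if $c$ is a power of a prime $p$, and is $1$ otherwise. So $c$ is admissible.

The coefficients of $f$ generate the unit ideal, and so do those of $\gamma$. Hence neither polynomial is a zero divisor, and \eqref{eq:rankone} shows that both are additive and homogeneous of degree $c$. We may therefore regard $\gamma$, $f$ and $g$ as surjective linear forms on $\Fr_S^*V_1$, $\Fr_S^*V_m$ and $\Fr_S^*V_{m+1}$. The identity \eqref{eq:rankone} holds on these modules by bilinearity.

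Choose $u_0\in\Fr_S^*V_1$ with $\gamma(u_0)=1$. For $u\in\ker\gamma$ and $a'\in\Sym^{m-1}\Fr_S^*V_1$ we have
$$f(ua')=g(u_0ua')=\gamma(u)f(u_0a')=0 .$$
So the pullback of $f$ to $\Sym^m\Fr_S^*V_1$ is a unit multiple of $\Sym^m\gamma$. In particular $\Sym^m\gamma$ kills the equations of degree $m$ of $X^{(c)}$. Thus the section of $\PP(\Fr_S^*V_1)$ defined by $\gamma$ is a section $\sigma$ of $X^{(c)}$. By \eqref{eq:rankone}, $g$ is induced by a unit multiple of $\Sym^{m+1}\gamma$, so it has the same kernel as evaluation at $\sigma$. These conclusions do not depend on the local trivializations.
\end{proof}

\begin{lemma}\label{lemma:open}
Over $\SM_{N_0}$ there is an isomorphism $\SE_\sigma\otimes N_\sigma^{-1}\cong\SF$.
\end{lemma}

\begin{proof}
Let $E\in\SM_{N_0}(B)$ with $B$ affine, and let $j:W_0\too E$ be an embedding. Let $\rho_j:\SF(E)\too\SF_{c(1-r)}(W_0)=\Lambda_r$ be the quotient of lowest weight in \eqref{eq:fil}. The Rees family $\wt E$ of \eqref{eq:rees} lies in $\SM_N$. For $v\in H_N(E)$, the element $z^{r-1}v$ belongs to $H_N(\wt E)$ and reduces to $(0,\dots,0,\kappa_jv)$ at $z=0$. In $\SF(\wt E)\subset\SF(E)[z^{\pm1}]$ we have $\vartheta(z^{r-1}v)=z^{c(r-1)}\vartheta(v)$. Reducing modulo $z$ and using Lemma \ref{lemma:split}, we obtain
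\begin{equation}\label{eq:quotient}
\rho_j(\vartheta(v))=f_r(\kappa_jv)=(\kappa_jv)(\sigma).
\end{equation}

Pass to a smooth cover of $B$ and choose $j_1,\dots,j_r$ as in \eqref{eq:frame}. The $\kappa_{j_i}$ give an isomorphism $\kappa:(N^{-1}\otimes E)_\sigma\too\Lambda_r^{\oplus r}$, and the $\rho_{j_i}$ give a homomorphism $\rho:\SF(E)\too\Lambda_r^{\oplus r}$. By \eqref{eq:quotient}, $\rho(\vartheta(v))=\kappa(v(\sigma))$. The elements $v(\sigma)$ generate $(N^{-1}\otimes E)_\sigma$, so $\rho$ is surjective. Since $\SF$ has rank $r$, it is an isomorphism.

Hence $\rho^{-1}\kappa$ is an isomorphism $(N^{-1}\otimes E)_\sigma\too\SF(E)$ which sends $v(\sigma)$ to $\vartheta(v)$ for all $v$. This property determines it. So it descends to $B$ and is compatible with base change and with isomorphisms of $E$.
\end{proof}

\begin{theorem}\label{thm:recognition}
Let $X$ be a curve over a nonempty scheme $S$, and let $\SF$ be a vector bundle of type $c\ge1$ on $\SM(X,r,\xi)$. Then $c$ is admissible, and
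$$\SF\cong\SE_\sigma\otimes L$$
for a unique $c$-section $\sigma$ and some line bundle $L$ on $S$. Moreover, $\pi_*\mathcal{E}nd(\SE_\sigma)=\SO_S$ for every $c$-section $\sigma$.
\end{theorem}

\begin{proof}
The uniqueness of $\sigma$ and the last assertion follow from Lemma \ref{lemma:unique}. They imply that $L$ must be $\pi_*\mathcal{H}om(\SE_\sigma,\SF)$. So the existence is a local question, and we may assume that $S$ is affine.

Every quasi-compact open substack lies in $\SM_{N_0}$ for a suitable choice of $N_0$. By Lemmas \ref{lemma:vartheta}, \ref{lemma:split} and \ref{lemma:open}, $c$ is admissible and the required isomorphism exists over every such substack.

Now fix one choice of $N_0$ and $N$ as above, and exhaust $\SM$ by quasi-compact open substacks $\SM_N=\SU_1\subset\SU_2\subset\cdots$. They all satisfy the hypothesis of Lemma \ref{lemma:unique}. Write $\SF|_{\SU_i}\cong\SE_{\sigma_i}\otimes L_i$. By that lemma the $\sigma_i$ are equal, and two successive isomorphisms differ over $\SU_i$ by an isomorphism $L_i\cong L_{i+1}$. Correcting them one after another, we glue them to an isomorphism over $\SM$.
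\end{proof}

\section{Morphisms between the moduli stacks}\label{section:main}

Let $S$ be connected, and put $\SM'=\SM(X',r',\xi')$. By descent, a morphism $\Psi:\SM\too\SM'$ over $S$ amounts to a vector bundle $\SF_\Psi$ of rank $r'$ on $X'\times_S\SM$ with an isomorphism $\det\SF_\Psi\cong\xi'$. Isomorphisms between morphisms correspond to isomorphisms between these data (compare \cite[Lemma 2.5]{ABG}). Now $X'\times_S\SM$ is the moduli stack of the curve $X\times_SX'\too X'$. So the previous sections apply to $\SF_\Psi$, with the connected scheme $X'$ as the base. A $c$-section of this curve is the same as a morphism $X'\too X$ lying over $\Fr_S$.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be curves over a connected scheme $S$, let $r,r'\ge2$, and let $\Psi:\SM(X,r,\xi)\too\SM(X',r',\xi')$ be an isomorphism over $S$. Then $r=r'$ and the following hold.
\begin{enumerate}
\item There is a basic transformation $\ST_{\sigma,L,s}$ isomorphic to $\Psi$, with $s=1$ if $r=2$.
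\item Under this normalization, $\Psi$ determines $\sigma$ and $s$.
\item The isomorphisms $\ST_{\sigma,L,s}\cong\ST_{\sigma,L',s}$ correspond bijectively to the isomorphisms of pairs $(L,\alpha)\cong(L',\alpha')$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inverse of a basic transformation is basic, with the same sign, so we may assume that $r'\le r$. Let $x'$ be a geometric point of $X'$, with field $k$, and let $E$ be a split bundle on $X_k$. Since $\Psi$ is an isomorphism, the group scheme $T$ acts faithfully on $\Psi(E)$. The weights are the same at all points of the connected curve $X'_k$. So the weights of $\SF_\Psi(E)=\Psi(E)_{x'}$ generate the character group of $T$.

If $r=2$, then $r'=2$. The two weights are opposite, so they are $\pm t_1$, and $\SF_\Psi$ has type $1$.

Suppose that $r\ge3$. At $E=\SO^{\oplus(r-1)}\oplus\xi$ all the $q_\nu$ are multiples of $t_r$, whereas $T$ has dimension at least two. So $\SF_\Psi$ does not have type $0$ over $x'$. By Corollary \ref{cor:type}, $r'=r$ and its type over $x'$ is a nonzero integer $s$. Since $st_1,\dots,st_r$ generate the character group, $s=\pm1$. The sign can be read from the weights at $\SO^{\oplus(r-1)}\oplus\xi$, so it does not depend on $x'$.

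In both cases Theorem \ref{thm:recognition} applies to $\SF_\Psi$ or to its dual, with $c=1$. It gives an $S$-morphism $\sigma:X'\too X$, a line bundle $L$ on $X'$ and an isomorphism $\SF_\Psi\cong\SE_\sigma^s\otimes L$. Its last assertion implies that all functions on $X'\times_S\SM$ come from $X'$, also locally on $X'$. So the isomorphism $\det\SF_\Psi\cong\xi'$ comes from an isomorphism $\alpha:\sigma^*\xi^s\otimes L^r\cong\xi'$ on $X'$.

The same argument for $\Psi^{-1}$ gives a morphism $\sigma':X\too X'$ and a sign $s'$. The identity of $\SM$ is then isomorphic to $E\longmapsto(\sigma\circ\sigma')^*E^{ss'}\otimes L''$ for some line bundle $L''$. We have $ss'=1$, by comparing types if $r\ge3$ and by the normalization if $r=2$. The uniqueness in Theorem \ref{thm:recognition} gives $\sigma\circ\sigma'=\op{Id}_X$. Likewise $\sigma'\circ\sigma=\op{Id}_{X'}$, and (1) is proved.

For (2), the type of $\SF_\Psi$ determines $s$, and then Theorem \ref{thm:recognition} determines $\sigma$. Part (3) follows from the last assertion of that theorem.
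\end{proof}

As a consequence, the description of the 2-group of automorphisms in \cite[Theorem 5.7]{ABG} takes the following form for arbitrary curves.

\begin{corollary}\label{cor:aut}
Let $X$ be a curve over an algebraically closed field $k$. The automorphisms of any object of the 2-group $\Aut(\SM(X,r,\xi))$ are the $r$-th roots of unity in $k$. The group $G$ of isomorphism classes of objects fits in an exact sequence
$$1\too\Pic(X)[r]\too G\too\Aut(X)\times\{\pm1\}.$$
The image consists of the pairs $(\tau,s)$ such that $\tau^*\xi\otimes\xi^{-s}$ is an $r$-th power in $\Pic(X)$, with $s=1$ if $r=2$.
\end{corollary}

\begin{proof}
Send $\ST_{\sigma,L,s}$ to $(\sigma^{-1},s)$ and apply Theorem \ref{thm:main}. Since $H^0(X,\SO_X)=k$ is algebraically closed, $L$ determines the pair $(L,\alpha)$ up to isomorphism, and the automorphisms of this pair are the $r$-th roots of unity.
\end{proof}

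For $X=\PP^1$ we get $G=\op{PGL}_2(k)\times\ZZ/2\ZZ$ if $r\ge3$ and $r$ divides $2\deg\xi$, and $G=\op{PGL}_2(k)$ otherwise. So the automorphisms of $\SM(\PP^1,2,\SO)$ exhibited in \cite[\S~6]{ABG} are the only ones.

\begin{proof}[Proof of Theorem \ref{thm:morphisms}]
By Corollary \ref{cor:type} and Lemma \ref{lemma:constant}, the bundle $\SF_\Psi$ has either type $0$, or rank $r$ and type $sc$ with $c\ge1$ and $s=\pm1$. In the first case Corollary \ref{cor:typezero} gives (2). In the second case we apply Theorem \ref{thm:recognition} to $\SF_\Psi^s$. The integer $c$ is admissible for $X'$, hence for $S$ by faithful flatness, and we obtain (1). The two kinds exclude each other, by the uniqueness in Proposition \ref{prop:weights}.
\end{proof}

Nonconstant morphisms of the second kind do exist. An example is
$$E\longmapsto\SD(E)\oplus\big(\xi'\otimes\SD(E)^{-1}\big)\oplus\SO^{\oplus(r'-2)}.$$

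\section{The case of a double line}\label{section:double}

We end with a non-reduced curve whose moduli stack has an automorphism which is not basic. Let $k$ be algebraically closed of characteristic $3$. Take $X=\PP^1\times\Spec k[\epsilon]$ with $\epsilon^2=0$, regarded as a scheme over $k$, and take $r=3$ and $\xi=\SO_X$.

An object $E\in\SM(B)$ is a bundle on $\PP^1\times B[\epsilon]$. Let $\Delta(E)$ be the determinant of its cohomology along $\PP^1$, a line bundle on $B[\epsilon]$. Put
$$K(E)=\Delta(E)\otimes\big(\Delta(E)|_B\big)^{-1}.$$
This line bundle on $B[\epsilon]$ is trivialized over $B$, so it is given by a torsor under $1+\epsilon\SO_B$. That group is killed by $3$. Thus the cube of any such line bundle $K'$ is canonically trivial, and
$$\Psi(E)=E\otimes K(E)$$
defines an endomorphism of $\SM$. The Euler characteristic of $E$ along $\PP^1$ is $3$, so $K(E\otimes K')\cong K(E)\otimes K'^{\,3}\cong K(E)$ functorially. Hence $\Psi$ is an automorphism, with inverse $E\longmapsto E\otimes K(E)^{-1}$.

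Consider $E=\SO(1)\oplus\SO(-1)\oplus\SO$. Then $\Psi(E)=E$, and $\Psi$ is the identity on $T(k)\subset\Aut(E)$. The summands have Euler characteristics $2$, $0$ and $1$. So the automorphism $\phi=\op{diag}(1+\epsilon,1-\epsilon,1)$ acts on $K(E)$ by $1+2\epsilon$, and
$$\Psi(\phi)=\op{diag}(1,1+\epsilon,1-\epsilon).$$
Suppose that $\Psi\cong\ST_{\sigma,L,s}$. The induced isomorphism $E\cong\sigma^*E^s\otimes L$ is $T(k)$-equivariant, so $s=1$ and the three summands are preserved. Since $\phi$ is the identity on the third summand, $\Psi(\phi)$ would be the identity there too. This contradicts the formula above, so $\Psi$ is not a basic transformation.

\begin{thebibliography}{ABGM}

\bibitem[ABG]{ABG} D. Alfaya, I. Biswas and T. L. G\'omez, \emph{Isomorphisms between moduli stacks of vector bundles with fixed determinant}, arXiv:2511.20473.

\bibitem[ABGM]{ABGM} D. Alfaya, I. Biswas, T. L. G\'omez and S. Mukhopadhyay, \emph{Torelli theorem for moduli stacks of vector bundles and principal $G$-bundles}, arXiv:2310.07666.

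\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[AtB]{AtB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[BGL]{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994).

\bibitem[BDP]{BDP} I. Biswas, A. Dey and A. Pahari, \emph{Torelli theorem for the product of moduli spaces of vector bundles over a curve}, arXiv:2609.10764.

\bibitem[BG]{BG} I. Biswas and T. L. G\'omez, \emph{On vector bundles over moduli spaces trivial on Hecke curves}, arXiv:2004.03223.

\bibitem[BGM]{BGM} I. Biswas, T. L. G\'omez and V. Mu\~noz, \emph{Automorphisms of moduli spaces of vector bundles over a curve}, arXiv:1202.2961.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

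\bibitem[EKS]{EKS} D. Eisenbud, J. Koh and M. Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. 110 (1988).

\bibitem[GGL1]{GGL1} S. Ghosh, T. Gong and M. Lieblich, \emph{Torelli theorem for moduli stacks of vector bundles on tame Deligne Mumford curves}, arXiv:2609.29011.

\bibitem[GGL2]{GGL2} S. Ghosh, T. Gong and M. Lieblich, \emph{Torelli theorem for the moduli spaces of twisted vector bundles on smooth projective curves}, arXiv:2610.25500.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[He]{He} J. Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem[KP]{KP} A. Kouvidakis and T. Pantev, \emph{The automorphism group of the moduli space of semi stable vector bundles}, Math. Ann. 302 (1995).

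\bibitem[La]{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem[LN]{LN} H. Lange and P. E. Newstead, \emph{On Poincar\'e bundles of vector bundles on curves}, arXiv:math/0411573.

\bibitem[NR69]{NR69} M. S. Narasimhan and S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. 89 (1969).

\bibitem[NR75]{NR75} M. S. Narasimhan and S. Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. 101 (1975).

\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\end{thebibliography}

\end{document}
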